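\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\col}{col}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Free}{\textsc{Free-Flood-It}}
\newcommand{\Fixed}{\textsc{Fixed-Flood-It}}

\begin{document}

\title{The complexity of flood-filling games on hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complexity of Free-Flood-It and Fixed-Flood-It, with no bound on the number of colours, on every hereditary graph class that is defined by finitely many forbidden induced subgraphs, is definable in monadic second-order logic, or is closed under edge contraction. On each such class, each game is either solvable in polynomial time or NP-complete, and we give a structural criterion that separates the two cases. In particular, both games are tractable on $H$-free graphs if $H$ is an induced subgraph of $P_4+sP_1$ for some $s$, and NP-complete otherwise. Our results settle the 128 classes left open by Darm\"untzel, Rosenke and Scheibner, and prove their conjecture on co-gem-free graphs.
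\end{abstract}

\section{Introduction}

Flood-It is a game for one player, whose complexity was first analysed by Arthur, Clifford, Jalsenius, Montanaro and Sach \cite{arthur}. The player is given a connected graph with coloured vertices, which in the popular version is a square grid. In one move, the player selects a vertex and recolours the whole monochromatic component containing it. The graph is \emph{flooded} when only one colour remains. There are two associated problems.
\begin{itemize}
\item \Free\ asks for the least number of moves that flood a given coloured graph.
\item \Fixed\ asks the same question when every move must select one prescribed vertex, the \emph{pivot}.
\end{itemize}
Unless we say otherwise, the number of colours is unbounded.

Much of the literature (surveyed in \cite{survey}) is devoted to finding out on which graphs these problems are tractable. Both are NP-hard on square grids \cite{arthur,clifford}, on trees \cite{fleischer,fellows} and on split graphs \cite{fleischer,fukui}. The free game is also hard on $2\times n$ boards \cite{2xn}, on caterpillars and proper interval graphs \cite{fukui}, and on squares of paths and cycles \cite{souza}.

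On the positive side, the fixed game can be solved in polynomial time on $2\times n$ boards \cite{clifford}, on co-comparability graphs \cite{fleischer} and on AT-free graphs \cite{hon}. Meeks and Scott \cite{spanning} solved both games on graphs with polynomially many connected subgraphs, and Rosenke and Scheibner \cite{painting} solved the free game on co-gem-free graphs. Further cases become tractable when the number of colours is bounded. For the free game these include $2\times n$ boards \cite{2xn} and, with three colours, boards of any fixed height \cite{zhou}.

These results deal with one class at a time. The most systematic study is that of Darm\"untzel, Rosenke and Scheibner \cite{jewels}, who consider the 1024 classes obtained by forbidding some of the ten one-vertex extensions of $P_4$. They leave 128 of these classes open, and conjecture that the fixed game is tractable on co-gem-free graphs. They also point out that no class is known on which the free game is easy and the fixed game is hard. The opposite behaviour was first observed in \cite{2xn}, and was studied further in \cite{belmonte}.

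Here we give a general classification. It applies to a family of hereditary classes which we call \emph{admissible}. This family contains every class defined by finitely many forbidden induced subgraphs, every hereditary class definable in monadic second-order logic, and every class closed under induced minors (hence every minor-closed class). We prove the following for each admissible class $\G$.
\begin{itemize}
\item \Free\ is solvable in polynomial time on $\G$ if, for some $k$, each connected graph in $\G$ has a connected dominating set of size at most $k$ or is a subdivision of a graph with at most $k$ vertices. Otherwise it is NP-complete (Theorem \ref{free}).
\item \Fixed\ is solvable in polynomial time on $\G$ if the \emph{spider number} is bounded on $\G$. Otherwise it is NP-complete (Theorem \ref{fixed}).
\end{itemize}
The spider number, defined in Section \ref{notation}, counts the legs of length two that can be attached to a connected set. It is at most two for AT-free graphs.

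The two theorems resolve the open cases and the conjecture of \cite{jewels}. They show exactly on which admissible classes the two games differ, and that on these classes the free game is always the harder one. Some assumption on the class is necessary: under the Exponential Time Hypothesis, there is a hereditary class on which both problems have intermediate complexity.

Section \ref{notation} collects our definitions. We treat the free game in Section \ref{sec-free} and the fixed game in Section \ref{sec-fixed}, and derive the consequences in Section \ref{consequences}.

\section{Notation and definitions}
\label{notation}

Graphs are finite and simple. The games are played on a connected graph $G=(V,E)$ with $n$ vertices and a colouring $\omega$, which need not be proper. When we restrict a problem to a class we mean its connected members. NP-completeness refers to the decision version, which lies in NP because $n-1$ moves always suffice.

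We write $m(G,\omega)$ for the optimum in the free game, $m(G,\omega,d)$ for the optimum when the final colour must be $d$, and $m_p(G,\omega)$ for the optimum in the fixed game with pivot $p$. The set of vertices of initial colour $d$ is $V_d$, and $\col(A)$ is the set of initial colours on $A\subseteq V$. Contracting a monochromatic connected set changes neither game. So, if $H$ is obtained from $G$ by given contractions, any instance on $H$ yields an equivalent instance on $G$.

A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N[A]$ for the closed neighbourhood of $A$, put $N(A)=N[A]\setminus A$, and say that $A$ \emph{dominates} the subsets of $N[A]$. Let $\rho(t)\leq 4^t$ be the least integer such that every graph with $\rho(t)$ vertices has a clique or an independent set of size $t$.

A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. For graphs $H$ and $J$, each with a root vertex, let $H\oplus J$ be obtained from their disjoint union by identifying the roots. Given a class $\G$, write $H\equiv H'$ if, for every rooted graph $J$,
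\[H\oplus J\in\G \iff H'\oplus J\in\G.\]
We say that $\G$ has \emph{finite index} if $\equiv$ has finitely many equivalence classes. We call $\G$ \emph{admissible} if it is hereditary, and either has finite index or is closed under edge contraction.

A class defined by forbidden induced subgraphs with at most $h$ vertices has finite index. Indeed, the equivalence class of $H$ is determined by the list of its induced subgraphs with at most $h$ vertices, with the root marked in those that contain it. More generally, Courcelle \cite{courcelle} proved that every class definable in monadic second-order logic has finite index. Thus planar, chordal, interval, bipartite and perfect graphs all form admissible classes.

A \emph{spider} in $G$ consists of a connected set $Z$, its \emph{body}, and pairs $(a_1,b_1),\dots,(a_k,b_k)$, its \emph{legs}, such that
\begin{itemize}
\item the \emph{knees} $a_1,\dots,a_k$ lie in $N(Z)$,
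\item the \emph{feet} $b_1,\dots,b_k$ lie outside $N[Z]$ and form an independent set, and
\item $a_i$ is adjacent to $b_j$ if and only if $i=j$.
\end{itemize}
Edges between knees are allowed. The \emph{spider number} $\sigma(G)$ is the largest number of legs of a spider in $G$.

Let $K_{1,t}^*$ be the star $K_{1,t}$ with each edge subdivided once, and let $K_t^*$ be the complete graph $K_t$ with a pendant vertex added at each vertex. A graph is \emph{$t$-clean} if it contains neither as an induced subgraph. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] If $\sigma(G)\leq s$, then $G$ is $(s+2)$-clean.
\item[(F2)] In a $t$-clean graph, the knees of a spider contain no clique of size $t$. So, for $k\geq t$, any $\rho(k)$ legs include $k$ with independent knees.
\item[(F3)] In a $t$-clean graph, no vertex of the body of a spider is adjacent to $t$ independent knees. So a spider with body $Z$ has fewer than $|Z|\rho(t)$ legs.
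\end{enumerate}

We need two more kinds of graph. A \emph{broom} consists of a path, whose first vertex is the \emph{hub} and whose other vertices form the \emph{handle}, together with a set of \emph{bristles}. Each bristle is adjacent to the hub and to no vertex of the handle, and edges between bristles are allowed. We write $B_t$ and $B_t^+$ for the brooms with $t$ bristles and $t$ handle vertices in which the bristles form an independent set and a clique respectively.

A \emph{$1$-necklace} with $k$ legs consists of an induced path, its \emph{spine}, and $k$ further independent vertices $u_1,\dots,u_k$. Each $u_i$ has a neighbour on the spine, and all neighbours of $u_i$ come before all neighbours of $u_{i+1}$. A \emph{$2$-necklace} is obtained from a $1$-necklace by adding a pendant vertex $w_i$ at each $u_i$. The $i$th \emph{leg} is $\{u_i\}$ in the first case and $\{u_i,w_i\}$ in the second.

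\section{\Free\ on admissible classes}
\label{sec-free}

The aim of this section is the following dichotomy.

\begin{thm}
\label{free}
Let $\G$ be an admissible class. Suppose there is a constant $k$ such that every connected graph in $\G$ has a connected dominating set of size at most $k$, or is a subdivision of a graph with at most $k$ vertices. Then \Free\ is solvable in polynomial time on $\G$. If there is no such constant, then \Free\ is NP-complete on $\G$.
\end{thm}

After some preparation in Section \ref{free-background}, we give the algorithm in Section \ref{free-algorithm} and prove hardness in Section \ref{free-hard}.

\subsection{Background and auxiliary results}
\label{free-background}

We use two results of Meeks and Scott \cite{spanning}.

\begin{thm}
\label{MS}
\begin{enumerate}
\item[(i)] If $G$ is connected and $V=A\cup B$ with $A$ and $B$ connected, then, for every colour $d$,
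\[m(G,\omega,d)\leq m(G[A],\omega,d)+m(G[B],\omega,d).\]
\item[(ii)] For any polynomial $q$, both \Free\ and \Fixed\ are solvable in polynomial time on graphs with at most $q(n)$ connected subgraphs. In particular, this holds for the subdivisions of any fixed graph.
\end{enumerate}
\end{thm}

It is convenient to replace the free game by a monotone process. Suppose that a set $W\subseteq V$ has been \emph{erased}. A \emph{stroke} of colour $d$ is a connected set $A\subseteq W\cup V_d$; it erases the vertices of $A\setminus W$. Let $e(W)$ be the least number of successive strokes that erase all the remaining vertices. Strokes remain legal when $W$ is enlarged, so $e(W')\leq e(W)$ whenever $W\subseteq W'$.

Read backwards, this is the painting problem of Rosenke and Scheibner \cite{painting}, and the next lemma is their result. We include a short proof.

\begin{lma}
\label{erase}
We have $e(\emptyset)=m(G,\omega)+1$.
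\end{lma}
\begin{proof}
Given a sequence of moves that floods $G$, let $A_i$ be the component recoloured by move $i$, and let $d_i$ be its colour just before that move. A vertex of $A_i$ that lies in no earlier $A_j$ still has its initial colour, so it belongs to $V_{d_i}$. Thus the sets $A_i$ are successive strokes. A last stroke $V$, in the final colour, shows that $e(\emptyset)\leq m(G,\omega)+1$.

Conversely, let $A_1,\dots,A_l$ be strokes of colours $d_1,\dots,d_l$ that erase $V$. Enlarging them in turn, we may assume that $A_i$ is a component of the subgraph induced by $A_1\cup\dots\cup A_{i-1}\cup V_{d_i}$. Then $A_l=V$, and for $j<i$ the set $A_j$ is either contained in $A_i$ or disjoint from it. Let $n_i$ be the number of $j\leq i$ with $A_j\subseteq A_i$. We show by induction that $m(G[A_i],\omega,d_i)\leq n_i-1$; the case $i=l$ proves the lemma.

The set $A_i$ is partitioned into the maximal earlier strokes $A_j$ that it contains and single vertices of colour $d_i$. By induction, each such $A_j$ can be flooded with $d_i$ in $n_j$ moves, and these numbers sum to at most $n_i-1$. Now apply Theorem \ref{MS}(i) repeatedly, adding the parts in an order that keeps their union connected.
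\end{proof}

The next lemma is needed for both games. Its proof adapts the argument by which Furuya \cite{furuya} bounded the domination number of connected $t$-clean graphs without long induced paths.

\begin{lma}
\label{dominate}
Let $G$ be $t$-clean, and let $Z$ be a connected set such that no spider with body $Z$ has more than $s$ legs. Let $L\subseteq N(Z)$ and $R\subseteq N[L]\setminus N[Z]$.
\begin{enumerate}
\item[(i)] If $R$ is independent, then it is dominated by at most $s$ vertices of $L$.
\item[(ii)] In any case, $R$ is dominated by a set $Z'\subseteq L\cup R$ such that $Z\cup Z'$ is connected and $|Z'|\leq s(1+\rho(t))$.
\end{enumerate}
\end{lma}
\begin{proof}
For (i), take a minimal subset of $L$ that dominates $R$. Each of its vertices has a neighbour in $R$ that is adjacent to no other vertex of the subset. These pairs are the legs of a spider with body $Z$.

For (ii), let $J$ be a maximal independent subset of $R$, and let $L_1\subseteq L$ dominate $J$, with $|L_1|\leq s$. The set $R'=R\setminus N[L_1]$ is disjoint from $J$ and dominated by it. Let $J_1\subseteq J$ be minimal subject to dominating $R'$. For each $x\in J_1$ choose $r_x\in R'$ whose only neighbour in $J_1$ is $x$.

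Suppose that some $u\in L_1$ has $\rho(t)$ neighbours $x\in J_1$. Then $t$ of the corresponding vertices $r_x$ form an independent set or a clique. In the first case we obtain an induced $K_{1,t}^*$ centred at $u$, and in the second an induced $K_t^*$. Both are impossible, so $|J_1|\leq s\rho(t)$, and we may take $Z'=L_1\cup J_1$.
\end{proof}

\subsection{The algorithm}
\label{free-algorithm}

A graph with $c$ colours needs at least $c-1$ moves. Darm\"untzel, Rosenke and Scheibner \cite{jewels} gave a greedy algorithm that decides whether this many suffice. In terms of strokes, the greedy step can be combined with branching.

\begin{prop}
\label{excess}
Given a connected graph with $c$ colours and an integer $b\geq0$, we can decide whether $m(G,\omega)\leq c-1+b$ in time $n^{b+O(1)}$. Hence \Free\ can be solved in time $n^{k+O(1)}$ on graphs with a connected dominating set of size at most $k$.
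\end{prop}
\begin{proof}
Put $x(W)=e(W)-|\col(V\setminus W)|$, so that $x(W)\geq0$ and $x(V)=0$. By Lemma \ref{erase}, we must decide whether $x(\emptyset)\leq b$. Let $W\neq V$.

Suppose first that, for some colour $d$, the set $V_d\setminus W$ is nonempty and lies in one component of $G[W\cup V_d]$. It can then be erased by one stroke, so $e(W)\leq 1+e(W\cup V_d)$. On the other hand, any sequence of strokes that finishes the process from $W$ includes one of colour $d$. Deleting all its strokes of colour $d$ leaves a sequence that finishes the process from $W\cup V_d$. Hence $e(W)=1+e(W\cup V_d)$, and so
\[x(W)=x(W\cup V_d).\]

If there is no such colour, then no single stroke removes a colour from $V\setminus W$. For $v\notin W$, let $A_v$ be the component of $G[W\cup V_{\omega(v)}]$ that contains $v$. By monotonicity, some optimal sequence begins with one of these sets. Therefore
\[x(W)=1+\min_{v\notin W}x(W\cup A_v).\]

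These two rules give a search tree in which we branch at most $b$ times along any path, each time into at most $n$ cases. This proves the first statement.

If $D$ is a connected dominating set, we can erase its vertices one by one and then use the stroke $D\cup V_d$ for each colour $d$. Thus $x(\emptyset)\leq|D|$, and the second statement follows.
\end{proof}

\subsection{NP-hardness}
\label{free-hard}

Both of our reductions are from Vertex Cover, which is NP-complete \cite{karp}. Let $\Gamma$ be a graph with $\nu$ vertices, none of them isolated, and $\mu$ edges. Let $\tau$ be the size of a smallest vertex cover of $\Gamma$.

The first reduction is essentially known: see \cite{fellows} for trees of radius two, and \cite{jewels} for the graphs $K_t^*$.

\begin{lma}
\label{spider-hard}
Let $G$ consist of a spider with $2\mu$ legs whose body is a single vertex $p$. Then we can construct in polynomial time a colouring $\omega$ with $m(G,\omega)=m_p(G,\omega)=\nu+\tau$.
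\end{lma}
\begin{proof}
Give $p$ a colour of its own. For each ordered pair $(x,y)$ of adjacent vertices of $\Gamma$, colour one leg so that its knee has colour $x$ and its foot has colour $y$. Let $U$ be a smallest vertex cover. Playing at $p$ the colours in $U$, then those in $V(\Gamma)\setminus U$, and then those in $U$ again, floods $G$. So $m(G,\omega)\leq m_p(G,\omega)\leq\nu+\tau$.

Now consider strokes that erase $G$. Suppose that $xy\in E(\Gamma)$ and that $x$ and $y$ are each used by only one stroke. The stroke of colour $x$ contains at least two vertices, including a foot whose knee has colour $y$. It must contain that knee, so it comes after the stroke of colour $y$. By symmetry it also comes before it, which is absurd. Hence the colours used at least twice include a vertex cover, and $e(\emptyset)\geq1+\nu+\tau$. Lemma \ref{erase} completes the proof.
\end{proof}

The second reduction shows that one vertex of large degree at the end of a long path already makes the free game hard. Put $r=\mu+\nu$ and $M=1+\nu(r+1)+2\mu$.

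\begin{lma}
\label{broom-hard}
Let $G$ be a broom with $\nu r+\mu$ bristles and $\nu(r+2)+2\mu$ handle vertices. Then we can construct in polynomial time a colouring $\omega$ with $m(G,\omega)=M+\tau-1$.
\end{lma}
\begin{proof}
Give the hub a colour of its own. The other colours are the vertices of $\Gamma$, the edges of $\Gamma$, and $r$ \emph{separator} colours $s_{x,1},\dots,s_{x,r}$ for each $x\in V(\Gamma)$. There is one bristle of each edge colour and one of each separator colour. The handle is divided into consecutive blocks, one for each $x\in V(\Gamma)$. Reading away from the hub, the block of $x$ is coloured
\[s_{x,1},\ \dots,\ s_{x,r},\ x,\ f_1,\ \dots,\ f_{\deg(x)},\ x,\]
where $f_1,\dots,f_{\deg(x)}$ are the edges at $x$. By Lemma \ref{erase}, it is enough to show that $e(\emptyset)=M+\tau$.

Let $U$ be a smallest vertex cover. Erase the hub. In the block of each $x\notin U$, erase the vertices with edge colours one by one, and then erase both vertices of colour $x$ with one stroke. Now erase the remaining handle vertices in order, starting next to the hub. For each of them, use a stroke that extends back to the hub and includes the bristle of the same colour, if there is one. Since $U$ is a vertex cover, every bristle is erased. The number of strokes is $1+\nu r+2\mu+\nu+|U|=M+\tau$.

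For the lower bound, consider any strokes that erase $G$. We use the following observation.
\begin{quote}
$(\ast)$ If one stroke erases both $u$ and $v$, then every vertex of another colour that separates $u$ from $v$ was erased earlier.
\end{quote}

Suppose first that the two handle vertices of some edge colour are erased together, and let $z$ be the one nearer the hub. The $r$ separator vertices of the later block lie between the two, so by $(\ast)$ they are erased before $z$. But $z$ separates each of them from the bristle of the same colour. By $(\ast)$ again, none of them is erased together with that bristle. So these $r$ colours need two strokes each, and the total is at least
\[1+\nu r+r+\nu+\mu=M+\nu\geq M+\tau.\]

We may therefore assume that the two handle vertices of each edge colour are erased by different strokes. Let $U$ be the set of vertex colours used at least twice, and $E'$ the set of edge colours used at least three times. There are at least $M+|U|+|E'|$ strokes.

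Let $f\in E(\Gamma)\setminus E'$. The bristle of colour $f$ is erased together with a handle vertex $z$ of colour $f$, which lies in the block of an endpoint $x$ of $f$. By $(\ast)$, the first vertex of colour $x$ is erased before $z$. Since $z$ separates the two vertices of colour $x$, they are not erased together, and so $x\in U$. Thus $U$ covers every edge outside $E'$, which gives $|U|+|E'|\geq\tau$.
\end{proof}

A sufficiently long $2\times n$ board contracts to a broom with any given numbers of bristles and handle vertices. So Lemma \ref{broom-hard} also implies the hardness result of \cite{2xn}.

To use these reductions inside a class, we need suitable members of polynomial size. This is the only place where admissibility is used.

\begin{lma}
\label{pump}
Let $\G$ be admissible and let $j\in\{1,2\}$. Suppose that $\G$ contains $j$-necklaces with arbitrarily many legs. Then, given $k$, we can construct in time polynomial in $k$ a $j$-necklace in $\G$ with exactly $k$ legs.
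\end{lma}
\begin{proof}
Suppose first that $\G$ is closed under contraction, and take a $j$-necklace in $\G$ with $k$ legs. Divide its spine into $k$ subpaths, the $i$th containing all spine neighbours of $u_i$, and contract each of them. This shows that $\G$ contains the $k$-vertex path with a pendant path of $j$ new vertices at each vertex.

Now suppose that $\G$ has finite index. Fix a $j$-necklace in $\G$ with more legs than there are equivalence classes. Let $r_i$ be the last spine neighbour of $u_i$. Let $H_i$ be the subgraph induced by the first $i$ legs and the spine up to $r_i$, rooted at $r_i$. There are $i<i'$ with $H_i\equiv H_{i'}$. Let $\Lambda$ be the subgraph induced by legs $i+1,\dots,i'$ and the spine from $r_i$ to $r_{i'}$.

For a rooted graph $H$, form $H\Lambda$ by identifying the root of $H$ with the first spine vertex of a copy of $\Lambda$, and taking the last spine vertex as the new root. By the definition of $\equiv$, if $H\equiv H'$ then $H\Lambda\equiv H'\Lambda$. Since $H_i\Lambda=H_{i'}\equiv H_i$, induction gives $H_i\Lambda^k\equiv H_i$ for all $k$. As $H_i\in\G$, it follows that $H_i\Lambda^k\in\G$. This graph is a $j$-necklace with $O(k)$ vertices and at least $k$ legs, and we delete the surplus legs.
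\end{proof}

\begin{prop}
\label{families}
Let $\G$ be admissible.
\begin{enumerate}
\item[(i)] If $\G$ contains all the graphs $K_{1,t}^*$, or all the graphs $K_t^*$, or $2$-necklaces with arbitrarily many legs, then both games are NP-complete on $\G$.
\item[(ii)] If $\G$ contains all the graphs $B_t$, or all the graphs $B_t^+$, or $1$-necklaces with arbitrarily many legs, then \Free\ is NP-complete on $\G$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), Lemma \ref{spider-hard} applies to $K_{1,2\mu}^*$, and to $K_{2\mu+1}^*$ with one pendant vertex deleted. Contracting the spine of a $2$-necklace with $2\mu$ legs gives $K_{1,2\mu}^*$, so the third case follows from Lemma \ref{pump}.

For (ii), the first two cases follow from Lemma \ref{broom-hard} and heredity. In the third, suppose that we need a broom with $k$ bristles and $l$ handle vertices. Construct a $1$-necklace in $\G$ with $k+l$ legs. Its spine has at least $l$ vertices after the last neighbour $r_k$ of $u_k$. Keep the first $l$ of these, and delete the rest of them and the last $l$ legs. The resulting graph lies in $\G$, and contracting its spine up to $r_k$ gives the required broom.
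\end{proof}

It remains to show that these families are the only obstructions.

\begin{lma}
\label{free-structure}
For every $t$ there is a constant $k$ with the following property. Let $G$ be connected and $t$-clean, with no induced $B_t$, no induced $B_t^+$ and no induced $1$-necklace with $t$ legs. Then $G$ has a connected dominating set of size at most $k$, or is a subdivision of a graph with at most $k$ vertices.
\end{lma}
\begin{proof}
Suppose first that $G$ has diameter at most $2t+2$. Fix a vertex $v$ and put $Z_1=\{v\}$. Assume that $Z_i$ is connected and dominates all vertices within distance $i$ of $v$. By (F3), we can apply Lemma \ref{dominate}(ii) to $Z_i$ with $s=|Z_i|\rho(t)$, $L=N(Z_i)$ and $R=N[L]\setminus N[Z_i]$. We obtain a connected set $Z_{i+1}$ that dominates all vertices within distance $i+1$ of $v$, and
\[|Z_{i+1}|\leq|Z_i|\bigl(1+\rho(t)+\rho(t)^2\bigr).\]
Thus $Z_{2t+2}$ is a connected dominating set whose size is bounded in terms of $t$.

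Now suppose that the diameter is at least $2t+3$. Then every vertex $v$ is the start of a shortest path $v=v_0,v_1,\dots,v_{t+2}$. Classify the neighbours of $v$ other than $v_1$ by the largest $j$ for which they are adjacent to $v_j$; necessarily $j\leq2$. A class of size $\rho(t)$ would give an induced $B_t$ or $B_t^+$ with hub $v_j$. So $G$ has maximum degree at most $3\rho(t)$.

Call a vertex of degree at least three a \emph{branch vertex}. Suppose that a shortest path $Q$ contains $5t+2$ branch vertices. Then it has $t$ internal branch vertices at pairwise distance at least five. Choose a neighbour $u_i\notin Q$ of the $i$th of these. As $Q$ is a shortest path, the $u_i$ are distinct and independent, and every neighbour of $u_i$ on $Q$ is within distance two of the $i$th chosen vertex. This gives an induced $1$-necklace with $t$ legs, a contradiction.

Hence each path from the root of a breadth-first search tree contains at most $5t+1$ branch vertices. Together with the bound on the degrees, this bounds the total number of branch vertices in terms of $t$. A connected graph with bounded degree and boundedly many branch vertices is a subdivision of a graph of bounded order.
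\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that the constant $k$ exists. We search for a connected dominating set of size at most $k$. If we find one we use Proposition \ref{excess}, and otherwise we use Theorem \ref{MS}(ii).

If there is no such constant, then by Lemma \ref{free-structure} the class $\G$ contains, for every $t$, one of $K_{1,t}^*$, $K_t^*$, $B_t$, $B_t^+$ or a $1$-necklace with $t$ legs. One of these five possibilities occurs for infinitely many $t$, and hence, by heredity, for all $t$. Proposition \ref{families} now applies.
\end{proof}

\section{\Fixed\ on admissible classes}
\label{sec-fixed}

For the fixed game, the dividing line is given by the spider number.

\begin{thm}
\label{fixed}
For every $s\geq1$, \Fixed\ can be solved in time $n^{2^{O(s)}}$ on graphs with spider number at most $s$. On any admissible class with unbounded spider number, \Fixed\ is NP-complete.
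\end{thm}

Three feet of a spider form an asteroidal triple, so the first statement extends the tractability results of \cite{clifford,fleischer,hon} mentioned in the introduction.

The number of positions reachable in the game can be exponential even when $\sigma$ is bounded; two large cliques joined by a perfect matching give an example. We get around this in two steps. First we show that, for any given continuation of the game, only an independent set of the neighbours of the flooded region matters. Then we show that the region, together with any such set, fits inside a member of a family of polynomial size. The algorithm keeps one position for each member of this family. The use of such a family is in the spirit of the container method of Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski and Thomass\'e \cite{containers}.

\subsection{Background and auxiliary results}
\label{fixed-background}

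Fix $G$, $\omega$ and the pivot $p$. A sequence of moves is now just a sequence $S$ of colours from $\col(V)$. Its \emph{territory} $T(S)$ is the monochromatic component containing $p$ after $S$ has been played, and $T_0$ is the initial territory. Vertices outside the territory retain their initial colours. So $T(Sd)$ is the component of $G[T(S)\cup V_d]$ that contains $p$, and we say that this last move \emph{absorbs} the vertices of $T(Sd)\setminus T(S)$. In particular, after a move of colour $d$, the territory contains every vertex of $V_d$ that it dominates.

A move of colour $d$ is \emph{good} if the territory contains all of $V_d$ after it, and \emph{bad} otherwise; this terminology is adapted from \cite{fellows}. Let $\beta$ be the least number of bad moves in a sequence that floods $G$, and let $c_0=|\col(V\setminus T_0)|$.

\begin{lma}
\label{bad}
We have $m_p(G,\omega)=c_0+\beta$, and every shortest flooding sequence has exactly $\beta$ bad moves.
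\end{lma}
\begin{proof}
A flooding sequence must play each colour in $\col(V\setminus T_0)$, and the last move of each such colour is good. So it has at least $c_0$ good moves and at least $\beta$ bad ones.

Conversely, take a flooding sequence with $\beta$ bad moves, and delete all moves that absorb nothing. This does not change the territory after any remaining move. Each remaining good move absorbs the last vertices of a colour in $\col(V\setminus T_0)$, so there are at most $c_0$ of them.
\end{proof}

The next lemma holds in every graph.

\begin{lma}
\label{exchange}
Suppose that $SS'$ floods $G$ and that $S'$ contains every colour. Then there is an independent set $I\subseteq N(T(S))$ with the following property. If $S^*$ is any sequence with
\[T(S)\cup I\subseteq N[T(S^*)],\]
then $S^*S'$ floods $G$, and each move of $S'$ that is good in $SS'$ is also good in $S^*S'$.
\end{lma}
\begin{proof}
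Put $T=T(S)$. Order $V\setminus T$ by the time of absorption in $SS'$, breaking ties so that each vertex has a neighbour that lies in $T$ or comes earlier in the order. Let $I$ be the set of vertices of $V\setminus T$ that have no earlier neighbour in $V\setminus T$. Then $I\subseteq N(T)$. Moreover $I$ is independent, since the later of two adjacent vertices is not in $I$.

Let $S^*$ be as in the statement. We claim that, if $v\in V\setminus T$ is absorbed by the $j$th move of $S'$ in $SS'$, then $v$ lies in the territory after the $j$th move of $S'$ in $S^*S'$. We use induction along the order. That move has colour $\omega(v)$, so it is enough to show that the territory dominates $v$ after it. If $v\in I$, then $T(S^*)$ already dominates $v$. Otherwise $v$ has an earlier neighbour in $V\setminus T$, which lies in the territory by the inductive hypothesis. This proves the claim.

A vertex $v\in T$ is dominated by $T(S^*)$. So, in $S^*S'$, it lies in the territory after any move of $S'$ that has colour $\omega(v)$. Together with the claim, this shows that good moves of $S'$ remain good. Since $S'$ contains every colour, it also shows that $S^*S'$ floods $G$.
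\end{proof}

For $X,Y\subseteq V$, let $F(X,Y)$ be the union of $N[X]$ and those components of $G-N[X]$ that meet $N[Y]$. Given $s\geq1$, put
\[\Delta=s\bigl(2+\rho(s+2)\bigr)\qquad\text{and}\qquad h=(\Delta+1)^2s^2.\]
Let $\mathcal{F}$ be the family of all sets $F(X,Y)$ with $|X|,|Y|\leq h$. It can be listed in time $n^{O(h)}$, and $h=2^{O(s)}$. The following is the key result of this section.

\begin{lma}
\label{container}
Suppose that $\sigma(G)\leq s$. Let $T$ be a connected set and let $I\subseteq N(T)$ be independent. Then some $F\in\mathcal{F}$ satisfies
\[T\cup I\subseteq F\subseteq N[T].\]
\end{lma}
\begin{proof}
Let $Z$ be a smallest connected subset of $T$ that dominates $T\cup I$. Such a set exists, as $T$ itself is a candidate. It is enough to prove that $N[Z]\in\mathcal{F}$.

\medskip\noindent\emph{Step 1: $G[Z]$ has maximum degree at most $\Delta$.}
Let $v$ have degree $d\geq2$ in $G[Z]$. Extend the edges at $v$ to a spanning tree of $G[Z]$. The set $L$ of leaves of this tree has size at least $d$. The set $Z_0=Z\setminus L$ is connected, and $L\subseteq N(Z_0)$.

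Both $I\setminus N[Z_0]$ and $T\setminus N[Z_0]$ lie in $N[L]\setminus N[Z_0]$, and $G$ is $(s+2)$-clean by (F1). Apply Lemma \ref{dominate}(i) to the first set and Lemma \ref{dominate}(ii) to the second. We obtain at most $\Delta$ vertices of $T$ which, together with $Z_0$, form a connected set that dominates $T\cup I$. The choice of $Z$ now gives $d\leq|L|\leq\Delta$.

\medskip\noindent\emph{Step 2: the choice of $X$.}
Put $U=V\setminus N[Z]$, so that $N(U)\subseteq N(Z)$. If $U$ is empty, let $X$ consist of any one vertex of $Z$. Otherwise, let $X$ be a minimal subset of $Z$ that dominates $N(U)$; it is nonempty because $G$ is connected. We show that $|X|\leq(\Delta+1)s^2$, and for this we may assume that $U\neq\emptyset$.

For each $x\in X$, choose $z_x\in N(U)$ whose only neighbour in $X$ is $x$. By Step 1, there is an independent set $X_1\subseteq X$ with $|X|\leq(\Delta+1)|X_1|$. Put $A=\{z_x:x\in X_1\}$.

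Let $K$ be a component of $G[U]$. The pairs $(z_x,x)$ with $x\in X_1$ and $z_x\in N(K)$ are the legs of a spider with body $K$. Hence $K$ dominates at most $s$ vertices of $A$.

Now take a minimal collection $\mathcal{K}$ of components of $G[U]$ whose union dominates $A$. For each $K\in\mathcal{K}$, some $a_K\in A$ has a neighbour $b_K\in K$ and no neighbour in any other member of $\mathcal{K}$. The pairs $(a_K,b_K)$ are the legs of a spider with body $Z$, so $|\mathcal{K}|\leq s$. It follows that $|X_1|=|A|\leq s^2$, as required.

\medskip\noindent\emph{Step 3: the choice of $Y$.}
Put $Y=Z\cap N[X]$. By Steps 1 and 2, $|Y|\leq(\Delta+1)|X|\leq h$. We show that $F(X,Y)=N[Z]$.

We have $N(U)\subseteq N[X]\subseteq N[Z]$. So each component $K$ of $G-N[X]$ lies entirely in $U$ or entirely in $N[Z]$. In the first case $K$ does not meet $N[Y]$, because $Y\subseteq Z$. In the second case, take $v\in K$ and a path from $v$ to $X$ in which every vertex after $v$ lies in $Z$. The first vertex of this path in $N[X]$ belongs to $Y$, and its predecessor belongs to $K$. Hence $K$ meets $N[Y]$, and the proof is complete.
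\end{proof}

\subsection{The algorithm}
\label{fixed-algorithm}

For $j=0,1,\dots,n$ we compute a set $\mathcal{S}_j$ of sequences of length $j$. The set $\mathcal{S}_0$ contains only the empty sequence. Given $\mathcal{S}_j$, call $Sd$ a \emph{candidate} if $S\in\mathcal{S}_j$ and $d\in\col(V)$. For each $F\in\mathcal{F}$, consider the candidates $Sd$ with $F\subseteq N[T(Sd)]$. If there are any, we place in $\mathcal{S}_{j+1}$ one that has the fewest bad moves.

Let $S_C$ be a sequence that lists every colour once. We test the sequence $SS_C$ for each $S\in\mathcal{S}_0\cup\dots\cup\mathcal{S}_n$, and let $\beta^*$ be the least number of bad moves among those that flood $G$. The algorithm returns $c_0+\beta^*$.

\begin{prop}
\label{correct}
If $\sigma(G)\leq s$, then this algorithm computes $m_p(G,\omega)$ in time $n^{2^{O(s)}}$.
\end{prop}
\begin{proof}
Each $\mathcal{S}_j$ has at most $|\mathcal{F}|$ members, which gives the running time. Clearly $\beta^*\geq\beta$, so by Lemma \ref{bad} it remains to prove that $\beta^*\leq\beta$.

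Let $d_1\dots d_l$ be a shortest flooding sequence, so that $l\leq n$. We show by induction that, for $0\leq j\leq l$, there is some $S\in\mathcal{S}_j$ such that
\[S\,d_{j+1}\dots d_l\,S_C\]
floods $G$ with at most $\beta$ bad moves. The case $j=l$ gives the result. The case $j=0$ follows from Lemma \ref{bad}, since all moves played after $G$ is flooded are good.

Suppose that $S\in\mathcal{S}_j$ has this property, where $j<l$. Put $T=T(Sd_{j+1})$ and $S'=d_{j+2}\dots d_lS_C$. Apply Lemma \ref{exchange} to $Sd_{j+1}$ and $S'$ to obtain an independent set $I\subseteq N(T)$. By Lemma \ref{container}, there is some $F\in\mathcal{F}$ with $T\cup I\subseteq F\subseteq N[T]$.

The candidate $Sd_{j+1}$ is therefore among those considered for $F$. So $\mathcal{S}_{j+1}$ contains a sequence $S^*$ that has no more bad moves than $Sd_{j+1}$ and satisfies $T\cup I\subseteq F\subseteq N[T(S^*)]$. By Lemma \ref{exchange}, $S^*S'$ floods $G$, and $S'$ contributes no more bad moves than it did before. This completes the induction.
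\end{proof}

\subsection{NP-hardness}
\label{fixed-hard}

The body of a spider may be arbitrarily complicated, so we first extract a structure to which Lemma \ref{pump} applies. Related Ramsey-type results on connected sets appear in \cite{connectifier}; we give a direct proof of the statement we need.

\begin{lma}
\label{fixed-structure}
For all $t$ and $k$, every $t$-clean graph with sufficiently large spider number contains an induced $2$-necklace with $k$ legs.
\end{lma}
\begin{proof}
Define $f(0)=1$ and $f(r)=k(f(r-1)+t)$, and put
\[M_1=f(2t-1),\qquad M_2=M_1+\rho(M_1),\qquad M_3=(\rho(t)+t)^{M_2}+1.\]
Note that $M_1,M_3\geq t$. Let $G$ be $t$-clean with $\sigma(G)\geq\rho(M_3)$. By (F2), $G$ has a spider whose knees form an independent set $A$ of size $M_3$. Shrinking its body $Z$ if necessary, we may assume that no proper connected subset of $Z$ dominates $A$.

\medskip\noindent\emph{Step 1: if $Q\subseteq Z$ is connected, then $P=N(Q)\cap Z$ is the set of knees of a spider with body $Q$.}
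We choose a foot $w_u$ for each $u\in P$. If $Z\setminus\{u\}$ is connected, then by minimality some vertex of $A$ has $u$ as its only neighbour in $Z$, and we take this to be $w_u$. Otherwise, the connected set $(Q\cup P)\setminus\{u\}$ lies in one component of $G[Z]-u$, and we let $w_u$ be a neighbour of $u$ in a different component. In both cases, $w_u$ lies outside $Q\cup P$ and $u$ is its only neighbour in $Q\cup P$.

It remains to check that $w_u$ and $w_{u'}$ are non-adjacent when $u\neq u'$. If $w_u\in A$, this holds because $A$ is independent and $u$ is the only neighbour of $w_u$ in $Z$. The case $w_{u'}\in A$ is symmetric. If both lie in $Z$, then $w_{u'}$ is in the component of $G[Z]-u$ that contains $u'$, while $w_u$ is not.

\medskip\noindent\emph{Step 2: some spider has an induced path as its body, and has $M_1$ legs with independent knees.}
By Step 1 with $|Q|=1$, and (F3), each vertex of $Z$ has fewer than $\rho(t)$ neighbours in $Z$. By (F3) it also has fewer than $t$ neighbours in $A$.

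Take a breadth-first search tree of $G[Z]$, and attach each vertex of $A$ to it as a leaf, using one edge of $G$. The resulting rooted tree has at least $M_3$ leaves, and each vertex has at most $\rho(t)+t$ children. So some path from the root to a leaf contains $M_2$ vertices that have two or more children. Let $Q$ be the part of this path that lies in $Z$. It is a shortest path in $G[Z]$, and so is induced. Each of the $M_2$ vertices has a child outside $Q$, so $N(Q)$ contains $M_1$ vertices of $A$ or $\rho(M_1)$ vertices of $Z$. In the first case we use the corresponding legs of the original spider. In the second we use Step 1 and (F2).

\medskip\noindent\emph{Step 3: finding the necklace.}
Consider a spider whose body is an induced path $Q$. A \emph{run} of a knee $u$ is a maximal subpath of $Q$ consisting of neighbours of $u$. The \emph{span} of $u$ is the subpath from its first neighbour to its last.

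Each knee $u$ has at most $2t-1$ runs. Otherwise, for $i=1,3,\dots,2t-1$, take the last vertex of the $i$th run and its successor on $Q$. Together with $u$, these vertices induce $K_{1,t}^*$.

By Step 2, it is now enough to prove the following by induction on $r$: if such a spider has $f(r)$ legs, and its knees are independent and have at most $r$ runs each, then $G$ contains an induced $2$-necklace with $k$ legs. For $r=0$ there is no such spider, as every knee has a run.

Let $r\geq1$. If $k$ of the spans are pairwise disjoint, then $Q$ and the corresponding legs induce the required necklace. If not, then, since the spans are intervals, some set of fewer than $k$ vertices meets them all. So some $q\in Q$ lies in at least $f(r-1)+t$ spans. By (F3), fewer than $t$ of the corresponding knees are adjacent to $q$. Each of the others has a run on either side of $q$, and so has between $1$ and $r-1$ runs on the part of $Q$ before $q$. We apply the inductive hypothesis with this subpath as the body.
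\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
The first statement is Proposition \ref{correct}. For the second, let $\G$ be admissible with unbounded spider number. If $\G$ contains neither all the graphs $K_{1,t}^*$ nor all the graphs $K_t^*$, then, for some $t$, all its members are $t$-clean. In that case $\G$ contains $2$-necklaces with arbitrarily many legs, by Lemma \ref{fixed-structure}. In every case Proposition \ref{families}(i) applies.
\end{proof}

\section{Consequences}
\label{consequences}

Our results can be summarised in terms of six obstructions. In this form they also show precisely when the two games differ.

\begin{cor}
\label{summary}
Let $\G$ be an admissible class.
\begin{enumerate}
\item[(i)] If $\G$ contains all the graphs $K_{1,t}^*$, or all the graphs $K_t^*$, or $2$-necklaces with arbitrarily many legs, then both games are NP-complete on $\G$.
\item[(ii)] If (i) does not apply, but $\G$ contains all the graphs $B_t$, or all the graphs $B_t^+$, or $1$-necklaces with arbitrarily many legs, then the free game is NP-complete on $\G$ and the fixed game is solvable in polynomial time.
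\item[(iii)] Otherwise, both games are solvable in polynomial time on $\G$.
\end{enumerate}
\end{cor}
\begin{proof}
The hardness statements are Proposition \ref{families}. If (i) does not apply, then $\sigma$ is bounded on $\G$ by Lemma \ref{fixed-structure}, and we use Theorem \ref{fixed}. If (ii) does not apply either, we use Lemma \ref{free-structure} and Theorem \ref{free}.
\end{proof}

We next consider a single forbidden induced subgraph. Write $P_4+sP_1$ for the four-vertex path together with $s$ isolated vertices. The \emph{co-gem} is $P_4+P_1$, so the following result includes the conjecture of \cite{jewels}.

\begin{cor}
\label{Hfree}
If $H$ is an induced subgraph of $P_4+sP_1$ for some $s$, then both games are solvable in polynomial time on $H$-free graphs. For every other $H$, both are NP-complete on $H$-free graphs.
\end{cor}
\begin{proof}
All sufficiently large members of the six families in Corollary \ref{summary} contain an induced $P_4+sP_1$. This gives the first statement. If Corollary \ref{summary}(i) does not apply to the class of $H$-free graphs, then $H$ is an induced subgraph of both $K_{1,t}^*$ and $K_t^*$ for some $t$. It is then triangle-free, so it uses at most two vertices of the clique of $K_t^*$. Hence it is an induced subgraph of $P_4+tP_1$.
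\end{proof}

A \emph{jewel} is a graph obtained by adding one vertex to an induced path $v_1v_2v_3v_4$ \cite{jewels}. Only five of the ten jewels turn out to matter. These are the co-gem, $P_5$, the \emph{chair}, the \emph{co-banner} and the \emph{bull}, in which the new vertex has neighbourhood $\emptyset$, $\{v_1\}$, $\{v_2\}$, $\{v_1,v_2\}$ and $\{v_2,v_3\}$ respectively.

\begin{cor}
\label{jewel}
Let $\mathcal{J}$ be a set of jewels, and let $\G$ be the class of graphs with no induced subgraph in $\mathcal{J}$.
\begin{itemize}
\item \Fixed\ is solvable in polynomial time on $\G$ if $\mathcal{J}$ contains the co-gem, or the bull and $P_5$, or the bull and the chair.
\item \Free\ is solvable in polynomial time on $\G$ if $\mathcal{J}$ contains the co-gem, or the bull and $P_5$, or the bull, the chair and the co-banner.
\end{itemize}
In all other cases the respective problem is NP-complete on $\G$.
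\end{cor}
\begin{proof}
For large $t$, the jewels induced in $K_t^*$ are exactly the co-gem and the bull. Those in $K_{1,t}^*$ and in $B_t$ are exactly the co-gem, $P_5$ and the chair. Those in $B_t^+$ are exactly the co-gem, $P_5$ and the co-banner.

A necklace with many legs contains the co-gem and $P_5$ in its spine. Let $q$ be the first spine neighbour of $u_3$, let $q''$ and $q'$ be the two vertices preceding $q$, in that order, and let $q^+$ be the vertex following $q$. Then $\{q'',q',q,q^+,u_3\}$ induces a chair or a co-banner. In a $2$-necklace, $\{q',q,q^+,u_3,w_3\}$ induces a chair or a bull.

We now apply Corollary \ref{summary}. If $\mathcal{J}$ contains the co-gem, or the bull and $P_5$, then all six families are excluded. So assume neither holds. If $\mathcal{J}$ omits the bull, then $\G$ contains every $K_t^*$. If $\mathcal{J}$ contains the bull but omits the chair, then $\G$ contains every $K_{1,t}^*$. Finally, if $\mathcal{J}$ contains the bull and the chair, then the three families in (i) are excluded. In this case $\G$ contains every $B_t^+$ if $\mathcal{J}$ omits the co-banner, and otherwise all six families are excluded.
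\end{proof}

Thus the fixed game is tractable on all 128 classes left open in \cite{jewels}. The free game is tractable on 96 of them and NP-complete on the other 32.

Lastly, we show that the dichotomies do not extend to all hereditary classes.

\begin{prop}
\label{intermediate}
Assuming the Exponential Time Hypothesis, there is a hereditary class of forests on which neither game is solvable in polynomial time and neither is NP-hard.
\end{prop}
\begin{proof}
Let $H_k$ be the tree consisting of a path with $k$ pendant paths of two new vertices each, attached at intervals of $2^{\lceil k^{1/4}\rceil}$ and beginning and ending at the ends of the path. This is a $2$-necklace. Let $\G$ consist of all induced subgraphs of the trees $H_k$.

If a connected $n$-vertex member of $\G$ meets $j\geq2$ legs, then $n\geq2^{j^{1/4}}$. It has $O(n^23^j)$ connected subgraphs, which is at most $l=2^{O(\log^4n)}$. Attach to any vertex a path of $l$ new vertices of the same colour. This gives an equivalent instance in which the number of connected subgraphs is at most quadratic in the number of vertices. By Theorem \ref{MS}(ii), both games can therefore be solved on $\G$ in time $2^{O(\log^4n)}$. So NP-hardness would contradict the hypothesis.

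On the other hand, the reductions in Proposition \ref{families} turn an instance of Vertex Cover with $\nu$ vertices into an instance of either game on an induced subgraph of $H_k$, with $k=O(\nu^3)$. This graph has $2^{o(\nu)}$ vertices. A polynomial-time algorithm on $\G$ would therefore solve Vertex Cover in time $2^{o(\nu)}$, which also contradicts the hypothesis \cite{ipz}.
\end{proof}

\section{Conclusions and open problems}

We have determined the complexity of both flood-filling games, with an unbounded number of colours, on every admissible class. The free game is tractable for only two reasons, a small dominating set or a bounded amount of branching. The fixed game is tractable on a wider range of classes, namely those of bounded spider number. Our algorithms apply to arbitrary graphs satisfying these conditions, while our hardness proofs rely on the supply of colours being unlimited.

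The exponent in Theorem \ref{fixed} is large because of the use of Ramsey's theorem in Lemma \ref{dominate}.

\begin{prob}
Can \Fixed\ be solved in time $n^{O(\sigma(G)+1)}$?
\end{prob}

It would also be natural to refine the hard side of the classification. The optima of the two games differ by a factor of at most two \cite{belmonte}, so a single answer to the next question would serve for both.

\begin{prob}
On which admissible classes can the optimum be approximated within a constant factor in polynomial time?
\end{prob}

Finally, an instance on a contraction of $G$ can always be played on $G$ itself, whereas deleting vertices can make the games harder. This suggests dropping heredity.

\begin{prob}
On which classes closed under edge contraction, but not necessarily under vertex deletion, are the two games tractable?
\end{prob}

\begin{thebibliography}{99}

\bibitem{connectifier} T.~Abrishami, B.~Alecu, M.~Chudnovsky, S.~Hajebi and S.~Spirkl, Induced subgraphs and tree decompositions VII. Basic obstructions in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 164 (2024), 443--472.

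\bibitem{containers} T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski and S.~Thomass\'e, Induced subgraphs of bounded treewidth and the container method, \emph{Proc. SODA 2021}, 1948--1964.

\bibitem{arthur} D.~Arthur, R.~Clifford, M.~Jalsenius, A.~Montanaro and B.~Sach, The complexity of flood filling games, \emph{Proc. FUN 2010}, 307--318.

\bibitem{belmonte} R.~Belmonte, M.~Khosravian Ghadikolaei, M.~Kiyomi, M.~Lampis and Y.~Otachi, How bad is the freedom to Flood-It?, \emph{J. Graph Algorithms Appl.} 23 (2019), 111--134.

\bibitem{clifford} R.~Clifford, M.~Jalsenius, A.~Montanaro and B.~Sach, The complexity of flood filling games, \emph{Theory Comput. Syst.} 50 (2012), 72--92.

\bibitem{courcelle} B.~Courcelle, The monadic second-order logic of graphs I. Recognizable sets of finite graphs, \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{jewels} M.~Darm\"untzel, C.~Rosenke and M.~Scheibner, Flood-It with jewelry -- characterizing the game complexity for cograph generalizations, arXiv:2606.23837 (2026).

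\bibitem{survey} M.~R.~Fellows, F.~A.~Rosamond, M.~Dantas da Silva and U.~S.~Souza, A survey on the complexity of flood-filling games, in \emph{Adventures Between Lower Bounds and Higher Altitudes}, Springer, 2018, 357--376.

\bibitem{fellows} M.~R.~Fellows, U.~S.~Souza, F.~Protti and M.~Dantas da Silva, Tractability and hardness of flood-filling games on trees, \emph{Theoret. Comput. Sci.} 576 (2015), 102--116.

\bibitem{fleischer} R.~Fleischer and G.~J.~Woeginger, An algorithmic analysis of the Honey-Bee game, \emph{Theoret. Comput. Sci.} 452 (2012), 75--87.

\bibitem{fukui} H.~Fukui, Y.~Otachi, R.~Uehara, T.~Uno and Y.~Uno, On complexity of flooding games on graphs with interval representations, \emph{Proc. TJJCCGG 2012}, Springer, 2013, 73--84.

\bibitem{furuya} M.~Furuya, Forbidden subgraphs for constant domination number, arXiv:1803.03913 (2018).

\bibitem{hon} W.-K.~Hon, T.~Kloks, F.-H.~Liu, H.-H.~Liu and H.-L.~Wang, Flood-it on AT-free graphs, arXiv:1511.01806 (2015).

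\bibitem{ipz} R.~Impagliazzo, R.~Paturi and F.~Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{karp} R.~M.~Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{2xn} K.~Meeks and A.~Scott, The complexity of Free-Flood-It on $2\times n$ boards, \emph{Theoret. Comput. Sci.} 500 (2013), 25--43.

\bibitem{spanning} K.~Meeks and A.~Scott, Spanning trees and the complexity of flood-filling games, \emph{Theory Comput. Syst.} 54 (2014), 731--753.

\bibitem{painting} C.~Rosenke and M.~Scheibner, Fanciful figurines flip Free Flood-It -- polynomial-time miniature painting on co-gem-free graphs, arXiv:2602.00690 (2026).

\bibitem{souza} U.~S.~Souza, F.~Protti and M.~Dantas da Silva, An algorithmic analysis of Flood-It and Free-Flood-It on graph powers, \emph{Discrete Math. Theor. Comput. Sci.} 16 (2014).

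\bibitem{zhou} Y.~Zhou, Three-color Free-Flood-It on fixed-height grids is polynomial-time solvable, arXiv:2609.37118 (2026).

\end{thebibliography}

\end{document}
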